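\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\Ma}{M}
\DeclareMathOperator{\En}{En}
\DeclareMathOperator{\ME}{ME}
\DeclareMathOperator{\IE}{IE}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Extremal bipartite graphs with fixed degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The least number of matchings in a tree with given degrees is known, and so is a sharp lower bound for regular bipartite graphs. We treat all connected bipartite graphs, with any degrees and any number of cycles. For every degree sequence, we prove an explicit lower bound on the matching generating polynomial. When the degrees are bounded, it is attained up to a constant factor, independent of the number of vertices. The graphs that achieve this consist of two alternating forests and a few random biregular graphs, and the patterns of the greedy tree and of the $\M$-tree are two special cases of one construction. We deduce results on the Hosoya index, on matchings of a given size, and on the energy and the incidence energy of graphs of large girth. The bound is also monotone under majorisation, which solves the problem for given order, size and maximum degree.
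\end{abstract}

\maketitle

\section{Introduction}

The molecular graphs of the isomers of a compound are connected graphs that share a degree sequence. One would therefore like to know the extreme values of the standard graph invariants among all connected graphs with prescribed degrees, see \cite{survey} for a survey. Most of what is known concerns trees. Andriantiana, Razanajatovo Misanantenaina and Wagner \cite{AMW} used a single exchange principle to explain why two particular trees, the greedy tree $\G(D)$ and the $\M$-tree $\M(D)$, are extremal so often. Their exchanges move complete branches and rely on the absence of cycles. In this paper, we allow any number of cycles.

We study the number $\m(G,k)$ of matchings with $k$ edges in a graph $G$, and the polynomial
\[\Ma(G,x)=\sum_{k\geq 0}\m(G,k)x^k,\qquad x>0.\]
The value $z(G)=\Ma(G,1)$ is the Hosoya index. Lower bounds for $\Ma(G,x)$ have come from two separate lines of work.
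\begin{itemize}
\item Andriantiana \cite{And} proved that $\M(D)$ minimises $\Ma(T,x)$ among trees with degree sequence $D$. Trees with bounded degrees had been treated by Heuberger and Wagner \cite{HW}.
\item Let $S(T)$ be obtained by subdividing every edge of $T$ once. The polynomial $\Ma(S(T),x)$ counts the rooted spanning forests of $T$, and it is minimised by $\G(D)$, see \cite{AMW}, and \cite{JYZ} for bounded degrees.
\item Schrijver \cite{Sch} found the best exponential lower bound on the number of perfect matchings of a regular bipartite graph. Gurvits \cite{Gur} and Csikv\'ari \cite{Csi} extended it to matchings of all sizes, as conjectured by Friedland, Krop and Markstr\"om \cite{FKM}. Csikv\'ari also covered biregular graphs.
\item Lelarge \cite{Lel}, building on \cite{Gur,Csi}, gave a bound for every bipartite graph. It is the value of an optimisation problem that depends on the whole graph, and not only on its degrees.
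\end{itemize}

Trees and regular graphs are the two extreme cases of one question: how few matchings can a connected bipartite graph with given degrees have? We answer it up to a constant factor.

The degree sequence of a bipartite graph with sides $U$ and $V$ is the pair $D=(A,B)$, where $A=(a_1,\dots,a_{n_1})$ lists the degrees in $U$ in \emph{nondecreasing} order and $B=(b_1,\dots,b_{n_2})$ lists the degrees in $V$ in \emph{nonincreasing} order. All entries are positive. We write $n=n_1+n_2$ and $m=\sum a_i=\sum b_j$, and we call $D$ \emph{admissible} if $m\geq n$. A bipartite graph is \emph{admissible} if each of its components contains a cycle. In particular, every connected bipartite graph other than a tree is admissible. Definition~\ref{def:Psi} assigns an explicit number $\Psi(D,x)$ to every admissible $D$, and we will prove the following theorem.

\begin{thm*}
Let $D$ be an admissible degree sequence, and let $x>0$.
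\begin{itemize}
\item Every admissible graph $G$ with degree sequence $D$ satisfies $\Ma(G,x)\geq e^{\Psi(D,x)}$.
\item Suppose that $D$ is the degree sequence of a connected simple bipartite graph with degrees at most $\Delta$. Then one such graph satisfies $\Ma(G,x)\leq Ce^{\Psi(D,x)}$, where $C$ depends only on $\Delta$ and $x$.
\end{itemize}
\end{thm*}

The construction behind the second part does not depend on $x$. The leaves in $U$ are attached to the largest degrees in $V$, the resulting branches to the smallest remaining degrees in $U$, and so on alternately. The same is done with the leaves in $V$. The degrees that are left over are paired in opposite order and form random biregular graphs. Finally, a few edges are changed to make the graph connected. If $A$ and $B$ have the same entries, the forests follow the alternating pattern of $\M(D)$. If $B=(2,\dots,2)$, we obtain the pattern of a subdivided greedy tree.

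As an illustration, our results show that a connected bipartite graph with $n$ vertices, $m\geq n$ edges and degrees at most $3$ satisfies
\begin{equation}\label{eq:cubic}
z(G)\geq \gamma^{3n-2m}\,(16/5)^{m-n},\qquad \gamma\approx 1.5372,
\end{equation}
and that this is best possible up to a constant factor throughout the range of $m$. The graph $K_4$, with $z(K_4)=10<(16/5)^2$, shows that bipartiteness cannot be dropped. We do not identify the exact minimisers.

If there are no leaves, the lower bound is a short consequence of Lelarge's theorem (Lemma~\ref{lem:core}). The difficulty lies in the leaves: without a condition on the components, they would form separate stars, and one has to find the cheapest way to avoid this. To do so, we combine the exchange idea of \cite{HW,And,AMW} with the lifts used by Csikv\'ari \cite{Csi}. In a lift of large girth, an exchange between distant vertices behaves almost as it does in a tree, and the error disappears in the limit. The forests are assembled from the leaves upwards, as in Huffman's algorithm, which Goubko \cite{Gou} applied to the Wiener index of trees.

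Section~\ref{sec:Psi} defines $\Psi$. The lower bound is proved in Section~\ref{sec:lower}, and the matching construction is given in Section~\ref{sec:upper}. Section~\ref{sec:app} contains applications, and Section~\ref{sec:maj} compares different degree sequences.

Let us fix some terminology. Graphs may have parallel edges unless they are called simple, and two parallel edges form a cycle. The sequence $ND$ contains each entry of $D$ exactly $N$ times as often, and $D^*$ is obtained from $D$ by interchanging the two sides and sorting again. We write $[R_1,\dots,R_k]$ for the rooted tree whose root has branches $R_1,\dots,R_k$. A \emph{pendant branch} of a graph is an induced subtree that is joined to the rest by exactly one edge. Its root is its end of this edge, and the other end is its \emph{parent}.

For a vertex $y$ of $G$, let $\tau(G,y)=\Ma(G-y,x)/\Ma(G,x)$. Distinguishing the edge that covers $y$ gives
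\begin{equation}\label{eq:rec}
\tau(G,y)=\Big(1+x\sum_{yz\in E(G)}\tau(G-y,z)\Big)^{-1}.
\end{equation}
For a rooted tree $R$, we write $\tau(R)$ for the value at the root. If $R_y$ consists of $y$ and its descendants, then induction gives
\begin{equation}\label{eq:prod}
\log\Ma(R,x)=-\sum_{y\in V(R)}\log\tau(R_y).
\end{equation}
Throughout, $\Delta\geq 2$ is an upper bound for all degrees, and
\[L=\log(1+x\Delta),\qquad \kappa=\frac{x\Delta}{1+x\Delta}<1.\]
Constants implied by $O(\cdot)$ depend only on $\Delta$ and $x$. For $k\leq\Delta$, the map
\begin{equation}\label{eq:contr}
(\xi_1,\dots,\xi_k)\mapsto-\log\Big(1+x\sum_i e^{\xi_i}\Big)
\end{equation}
sends nonpositive arguments to $[-L,0]$. It is $\kappa$-Lipschitz there in the maximum norm, since the absolute values of its partial derivatives add up to at most $\kappa$.

\section{The function $\Psi$}\label{sec:Psi}

\subsection{Special case: biregular graphs}

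Let $\eta(\xi)=-(1-\xi)\log(1-\xi)$, with $0\log 0=0$. We use the following result.

\begin{thm}[\cite{Lel}]\label{thm:lelarge}
Let $H$ be a simple bipartite graph. Suppose that numbers $p_e\geq 0$ are assigned to its edges, with $\sum_{e\ni y}p_e\leq 1$ for every vertex $y$. Then
\[\log\Ma(H,x)\geq\sum_{e}\Big(p_e\log\frac{x}{p_e}+(1-p_e)\log(1-p_e)\Big)+\sum_y\eta\Big(\sum_{e\ni y}p_e\Big).\]
\end{thm}

For positive integers $a$ and $b$, let $\psi(a,b)\geq 0$ be the maximum of
\[f_{a,b}(p)=p\log\frac xp+(1-p)\log(1-p)+\frac{\eta(ap)}a+\frac{\eta(bp)}b\]
over $0\leq p\leq 1/\max\{a,b\}$. The derivative $f_{a,b}'(p)=\log\frac{x(1-ap)(1-bp)}{p(1-p)}$ decreases from $+\infty$ to $-\infty$. Hence the maximum is attained at a unique interior point $p=p(a,b)$, where
\begin{equation}\label{eq:psi}
x(1-ap)(1-bp)=p(1-p),\qquad e^{\psi(a,b)}=\frac{1-p}{(1-ap)^{1/a}(1-bp)^{1/b}}.
\end{equation}
For a biregular graph with degrees $a$ and $b$ and with $m$ edges, Csikv\'ari's bound \cite{Csi} reads $\log\Ma(G,x)\geq m\psi(a,b)$. The next lemma extends it.

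\begin{lem}\label{lem:core}
\begin{enumerate}[label=(\roman*)]
\item If $H$ is a subgraph of a simple bipartite graph $G$, then
\[\log\Ma(H,x)\geq\sum_{uv\in E(H)}\psi(d_G(u),d_G(v)).\]
\item Among all nonnegative weightings $\pi$ of $\{1,\dots,\Delta\}^2$ with given marginals, the sum $\sum\pi(a,b)\psi(a,b)$ is smallest when the two marginals are paired in opposite order.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply Theorem~\ref{thm:lelarge} with $p_{uv}=p(d_G(u),d_G(v))$. A vertex with $d_G(y)=d$ lies on at most $d$ edges of $H$, and each of them has $p_e\leq 1/d$. Since $\eta$ is concave and $\eta(0)=0$, we have $\eta(\sum_{e\ni y}p_e)\geq\sum_{e\ni y}\eta(dp_e)/d$. Collecting the terms of each edge proves (i).

For (ii), let $a\leq a'$ and $b\leq b'$, and put $p_1=p(a,b')$ and $p_2=p(a',b)$. The derivative of $\eta(ap)/a$ with respect to $p$ is $1+\log(1-ap)$, which decreases with $a$. It follows that
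\[f_{a,b}(\max\{p_1,p_2\})+f_{a',b'}(\min\{p_1,p_2\})\geq f_{a,b'}(p_1)+f_{a',b}(p_2),\]
and both arguments on the left are in the permitted range. Thus $\psi(a,b)+\psi(a',b')\geq\psi(a,b')+\psi(a',b)$. Consequently, $\psi$ is the sum of a function of $a$, a function of $b$, and a nonnegative combination of indicators of quadrants $\{a\geq i,\ b\geq j\}$. The opposite pairing gives every quadrant the least weight that the marginals allow.
\end{proof}

\subsection{The alternating forest}

Let $D=(A,B)$ be admissible. It is convenient to regard vertices as divisible. We spread $U$ over the interval $(0,n_1]$ and $V$ over $(0,n_2]$, and we set
\[a(s)=a_{\lceil s\rceil},\quad b(t)=b_{\lceil t\rceil},\quad \alpha(s)=\int_0^s(a(\xi)-1)\,d\xi,\quad \beta(t)=\int_0^t(b(\xi)-1)\,d\xi.\]
Thus $\alpha(s)$ is the number of children that the first $s$ vertices of $U$ can take if each of them keeps one edge for its parent.

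For $0\leq h\leq m$, define $s(h)$ and $t(h)$ by $s+\alpha(s)=h=t+\beta(t)$. The numbers $\bar a(h)=a(s(h))$ and $\bar b(h)=b(t(h))$ are the degrees of the vertices that own the $\lceil h\rceil$-th half-edge on the two sides. Consider
\[\varphi(h)=s(h)+t(h)-h=\int_0^h\Big(\frac1{\bar a(\xi)}+\frac1{\bar b(\xi)}-1\Big)\,d\xi.\]
Let $\ell$ and $\ell^*$ be the numbers of ones in $A$ and $B$. The integrand is positive on $(0,\ell]$ and on $(m-\ell^*,m]$, and nonpositive elsewhere. Since $\varphi(m)=n-m\leq 0$, we have $\ell<m-\ell^*$ and $\varphi(\ell)\geq 0\geq\varphi(m)\geq\varphi(m-\ell^*)$. Therefore the numbers
\[h_1=\min\{h\geq\ell:\varphi(h)=0\},\qquad h_2=\max\{h\leq m-\ell^*:\varphi(h)=\varphi(m)\}\]
exist and satisfy
\begin{equation}\label{eq:order}
\ell\leq h_1\leq h_2\leq m-\ell^*.
\end{equation}
By symmetry, the number $h_1$ that belongs to $D^*$ is $m-h_2$.

Put $\hat s=s(h_1)$ and $\hat t=t(h_1)$, so that $\alpha(\hat s)=\hat t$ and $\beta(\hat t)=\hat s$. If $\ell=0$, then $\hat s=\hat t=0$. Otherwise, \eqref{eq:order} shows that $\alpha\colon[\ell,\hat s]\to[0,\hat t]$ and $\beta\colon[0,\hat t]\to[0,\hat s]$ are increasing bijections, and we define
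\[s_0=\ell,\quad t_0=0,\quad t_{k+1}=\beta^{-1}(s_k),\quad s_{k+1}=\alpha^{-1}(t_{k+1}).\]
Both sequences increase strictly. Their limits satisfy $\alpha(s)=t$ and $\beta(t)=s$, so $s+t$ is a zero of $\varphi$ in $[\ell,h_1]$. Hence $s_k\to\hat s$ and $t_k\to\hat t$. This makes the following recursion well defined.

\begin{defn}
The \emph{alternating forest} of $D$ is the family of rooted trees $P(s)$, $0<s<\hat s$, and $Q(t)$, $0<t<\hat t$, given by the following rules.
\begin{enumerate}[label=(\roman*)]
\item For $s\leq\ell$, the tree $P(s)$ is a single vertex.
\item $Q(t)=[P(\beta(t)),\dots,P(\beta(t))]$, with $b(t)-1$ branches.
\item For $s>\ell$, $P(s)=[Q(\alpha(s)),\dots,Q(\alpha(s))]$, with $a(s)-1$ branches.
\end{enumerate}
\end{defn}

Each of the intervals $(0,s_k]$ and $(0,t_k]$ splits into finitely many half-open intervals with rational endpoints on which $P$ or $Q$ is constant. We write $P(s+)$ for the value immediately to the right of $s$, and likewise for $Q$, $a$ and $b$.

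\begin{lem}\label{lem:mono}
The function $\tau(P(s))$ is nonincreasing, and $\tau(Q(t))$ is nondecreasing.
\end{lem}

\begin{proof}
We have $\tau(P(s))=1$ for $s\leq\ell$, and otherwise
\[\tau(Q(t))=\frac1{1+x(b(t)-1)\tau(P(\beta(t)))},\qquad \tau(P(s))=\frac1{1+x(a(s)-1)\tau(Q(\alpha(s)))}.\]
Recall that $a$ is nondecreasing and $b$ is nonincreasing. So the claim on $(0,s_k]$ implies the claim on $(0,t_{k+1}]$, which implies the claim on $(0,s_{k+1}]$.
\end{proof}

\begin{defn}\label{def:Psi}
For admissible $D$, let
\[\Gamma(D,x)=-\int_0^{\hat s}\log\tau(P(s))\,ds-\int_0^{\hat t}\log\tau(Q(t))\,dt\]
and
\[\Psi(D,x)=\Gamma(D,x)+\Gamma(D^*,x)+\int_{h_1}^{h_2}\psi(\bar a(h),\bar b(h))\,dh.\]
\end{defn}

The last integral is a finite sum, and $\Gamma$ is a series of logarithms of rational functions of $x$. Note that $\Psi(ND,x)=N\Psi(D,x)$.

\begin{exa}\label{ex:two}
Let $\Delta\geq 3$, and suppose that each of $A$ and $B$ has $\ell$ entries equal to $1$ and all other entries equal to $\Delta$. The alternating forest consists of complete $(\Delta-1)$-ary trees, and those of height $k$ occupy an interval of length $\ell(\Delta-1)^{-k}$. Put
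\[\tau_0=1,\qquad \tau_{k+1}=\frac1{1+x(\Delta-1)\tau_k},\qquad \gamma_\Delta(x)=-\sum_{k\geq 1}\frac{\log\tau_k}{(\Delta-1)^k}.\]
Then $h_1=m-h_2=\ell(\Delta-1)/(\Delta-2)$, and $\Psi(D,x)=2\ell\gamma_\Delta(x)+(m-2h_1)\psi(\Delta,\Delta)$.
\end{exa}

\section{The lower bound}\label{sec:lower}

\subsection{Lifts}

An \emph{$N$-lift} of $G$ replaces every vertex by $N$ copies, and every edge by a perfect matching between the copies of its ends. It turns the degree sequence $D$ into $ND$, it preserves admissibility, and it turns a pendant branch into $N$ isomorphic pendant branches. The following lemma is taken from \cite{Csi}, where the argument for the girth is credited to Linial. We recall the proof because we allow parallel edges.

\begin{lem}[cf.~\cite{Csi}]\label{lem:lift}
For all $g$ and $N_0$, every bipartite graph $G$ has an $N$-lift $G'$ of girth at least $g$ such that $N_0$ divides $N$ and $\Ma(G',x)\leq\Ma(G,x)^N$ for all $x>0$.
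\end{lem}

\begin{proof}
A matching of a $2$-lift projects to a vertex-disjoint union of paths, even cycles and edges used twice. An edge used twice has one preimage. A path or an even cycle has at most two preimages that are matchings, and exactly two in the trivial lift $G\sqcup G$. So every $2$-lift has matching generating polynomial at most $\Ma(G,x)^2$.

If $G$ has $X>0$ shortest cycles, then a random $2$-lift has $X$ cycles of that length on average, while the trivial lift has $2X$. Hence some $2$-lift has fewer than $X$. Repeating this step increases the girth indefinitely. Finally, take $N_0$ disjoint copies.
\end{proof}

To each directed edge $\vec e$ with tail $y$, we assign a number $\rho(\vec e)\in(0,1]$ such that
\begin{equation}\label{eq:rho}
\rho(\vec e)=\Big(1+x\sum_{\vec f}\rho(\vec f)\Big)^{-1},
\end{equation}
where the sum is over the edges $f\neq e$ at $y$, directed towards $y$. By the contraction property of \eqref{eq:contr}, this system has a unique solution, which is the limit of the iteration from any starting values in $(0,1]$. If $\vec e$ leads from a pendant branch $R$ to its parent, then $\rho(\vec e)=\tau(R)$. The next lemma is the usual decay of correlations for matchings (cf.~\cite{BGKNT}).

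\begin{lem}\label{lem:local}
Let $\vec e$ have tail $y$, and let $Z$ be a set of vertices that contains its head. Suppose that every non-backtracking walk of length at most $k$ that starts at $y$ and does not begin with $e$ is a path avoiding $Z$. Then
$|\log\tau(G-Z,y)-\log\rho(\vec e)|\leq\kappa^kL$.
\end{lem}

\begin{proof}
For $k=0$, both logarithms lie in $[-L,0]$. For $k\geq 1$, the sums in \eqref{eq:rec} and \eqref{eq:rho} run over the same edges $\vec f$. Each of them satisfies the hypothesis with $Z\cup\{y\}$ and $k-1$. The claim follows by induction, since \eqref{eq:contr} is $\kappa$-Lipschitz.
\end{proof}

\subsection{An exchange lemma}

A bipartite graph is admissible if and only if we can assign to every vertex $y$ an incident edge $e(y)$, its \emph{anchor}, so that different vertices have different anchors. Indeed, this is impossible in a tree component. In any other component, take a spanning unicyclic subgraph, orient its cycle cyclically, and orient its other edges towards the cycle. A pendant branch with $k$ vertices meets only $k$ edges, so the edge that attaches it is an anchor of the branch, and never the anchor of its parent.

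Let $v$ and $w$ be distinct vertices on the same side of an admissible graph. An \emph{exchange} at $v$ and $w$ redistributes their edges between them, keeping the other ends fixed, so that each receives one of $e(v)$ and $e(w)$. The resulting graph is admissible. The \emph{weight} of an edge at $v$ or $w$ is its $\rho$-value in the original graph, in the direction towards $v$ or $w$. The \emph{load} of a vertex is the total weight of its edges. We call the exchange \emph{spreading} if the larger of the two loads does not decrease. Since the sum of the loads is fixed, this holds in the following two cases.
\begin{enumerate}[label=\textbf{E.\arabic*}]
\item\label{E1} We have $d(v)\geq d(w)$, and $v$ receives the heavier of $e(v),e(w)$ together with the $j$ heaviest of the other edges, where $j\geq d(v)-1$.
\item\label{E2} We have $d(v)\leq d(w)$, and $v$ receives the lighter of $e(v),e(w)$ together with the $d(v)-1$ lightest of the other edges.
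\end{enumerate}
In the first case the new load of $v$ is at least each of the old loads, and in the second case it is at most each of them.

\begin{lem}\label{lem:exchange}
Let $G'$ be obtained from $G$ by an exchange at $v$ and $w$, where both graphs have degrees at most $\Delta$. Then $\log\Ma(G',x)\leq\log\Ma(G,x)+2L$. Suppose in addition that the exchange is spreading, and that the girth of $G$ and the distance between $v$ and $w$ are both at least $g\geq 4$. Then $G'$ has girth at least $g$, and
\[\log\Ma(G',x)\leq\log\Ma(G,x)+4\kappa^{g-3}L.\]
\end{lem}

\begin{proof}
Let $H=G-v-w=G'-v-w$. The first claim holds because $\Ma(H,x)\leq\Ma(G,x)$ and $\Ma(G',x)\leq(1+x\Delta)^2\Ma(H,x)$.

Under the additional assumptions, the other ends $y_1,\dots,y_r$ of the edges at $v$ and $w$ are distinct, and any two of them have distance at least $g-2$ in $H$. A cycle of $G'$ through $v$ or $w$ contains a path in $H$ between two of them, so $G'$ has girth at least $g$.

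Let $\rho_i$ be the weight of the edge that ends at $y_i$, and put $\delta=\kappa^{g-3}L$. By Lemma~\ref{lem:local}, both $\tau(H,y_i)$ and $\tau(H-y_j,y_i)$, $j\neq i$, lie within a factor $e^{\delta}$ of $\rho_i$. If the vertices with indices in $I$ are joined to $v$ and those with indices in $J$ to $w$, then the matching generating polynomial equals
\[\Ma(H,x)\Big(1+x\sum_{i=1}^r\tau(H,y_i)+x^2\sum_{i\in I}\sum_{j\in J}\tau(H,y_j)\tau(H-y_j,y_i)\Big).\]
This lies within a factor $e^{2\delta}$ of
\[\Ma(H,x)\Big(1+x\sum_{i\in I}\rho_i\Big)\Big(1+x\sum_{j\in J}\rho_j\Big),\]
and a spreading exchange does not increase the last expression.
\end{proof}

\subsection{Main result}

We now use exchanges to grow the alternating forest inside a given graph. Assume that $\ell>0$. A \emph{stage} is a pair $(\sigma,\theta)$ of rational numbers with
\[\ell\leq\sigma<\hat s,\qquad 0\leq\theta<\hat t,\qquad \beta(\theta)\leq\sigma,\qquad \alpha(\sigma)\leq\theta.\]
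Consider a graph with degree sequence $ND$. We say that a collection of its rooted subtrees is \emph{distributed as $P$ on $I$} if, for every rooted tree $R$, the number of members isomorphic to $R$ is $N$ times the measure of $\{s\in I:P(s)\cong R\}$. The same wording is used for $Q$.

\begin{defn}
An admissible graph with degree sequence $ND$ is \emph{at stage $(\sigma,\theta)$} if it is equipped with pairwise disjoint pendant branches, called \emph{open}, whose vertices are called \emph{settled}, such that the following hold.
\begin{enumerate}[label=\textbf{S.\arabic*}]
\item\label{S1} The open branches with roots in $U$ are distributed as $P$ on $(\beta(\theta),\sigma]$. Those with roots in $V$ are distributed as $Q$ on $(\alpha(\sigma),\theta]$.
\item\label{S2} The subtrees formed by a settled vertex of $U$ and its descendants are distributed as $P$ on $(0,\sigma]$. Those formed by a settled vertex of $V$ and its descendants are distributed as $Q$ on $(0,\theta]$.
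\end{enumerate}
\end{defn}

Every admissible graph with degree sequence $ND$ is at stage $(\ell,0)$, with the leaves in $U$ as open branches. Lifts preserve the stage. By \ref{S2}, the unsettled vertices in $U$ have degree at least $a(\sigma+)$, and those in $V$ have degree at most $b(\theta+)$.

The following lemma is the key to the proof. It shows that the oldest open branches have extreme weights, even when they are compared with edges on cycles.

\begin{lem}\label{lem:extreme}
Let $G$ be at stage $(\sigma,\theta)$, and put $\overline\rho=\tau(P(\beta(\theta)+))$ and $\underline\rho=\tau(Q(\alpha(\sigma)+))$. Let $\vec e$ be a directed edge with unsettled head. Then $\rho(\vec e)\leq\overline\rho$ if its tail is in $U$, and $\rho(\vec e)\geq\underline\rho$ if its tail is in $V$.
\end{lem}

\begin{proof}
If the tail is settled, it is the root of an open branch, and the claim follows from \ref{S1} and Lemma~\ref{lem:mono}. If the tail is unsettled, then \eqref{eq:rho} involves only edges with unsettled heads. Suppose that we insert values that obey the two bounds. For a tail in $U$, the result is at most
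\[\frac1{1+x(a(\sigma+)-1)\underline\rho}=\tau(P(\sigma+))\leq\overline\rho,\]
by Lemma~\ref{lem:mono} and $\beta(\theta)\leq\sigma$. For a tail in $V$, it is at least
\[\frac1{1+x(b(\theta+)-1)\overline\rho}=\tau(Q(\theta+))\geq\underline\rho,\]
because $\alpha(\sigma)\leq\theta$. So the bounds are preserved when \eqref{eq:rho} is iterated on the edges with both ends unsettled, and they hold for the limit $\rho$.
\end{proof}

With the sides interchanged, all of this applies to $D^*$ as well. We keep track of one stage for $D$ and one for $D^*$, and we always require the two sets of settled vertices to be disjoint. If a side has no leaves, the corresponding set is empty. The parent of an open branch is not settled for either sequence, since otherwise two open branches would together form a tree component.

\begin{lem}\label{lem:advance}
Let $G$ have degree sequence $ND$ and be at stage $(\sigma,\theta)$. Let $(\sigma',\theta')$ be a stage such that
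\begin{itemize}
\item either $\sigma'=\sigma$, $\theta'>\theta$, and $Q$ is constant on $(\theta,\theta']$,
\item or $\theta'=\theta$, $\sigma'>\sigma$, and $P$ is constant on $(\sigma,\sigma']$.
\end{itemize}
Then for every $\varepsilon>0$ there is a graph $G'$ with degree sequence $N'D$, for some $N'$, which is at stage $(\sigma',\theta')$, has the same stage for $D^*$ as $G$, and satisfies
\[\frac1{N'}\log\Ma(G',x)\leq\frac1N\log\Ma(G,x)+\varepsilon.\]
\end{lem}

\begin{proof}
Choose $g\geq 4$ with $4\Delta n\kappa^{g-3}L<\varepsilon/2$. By Lemma~\ref{lem:lift}, we may replace $G$ by a lift of girth at least $g$ whose degree sequence $N'D$ is such that $N'\theta$, $N'\theta'$, $N'\sigma$, $N'\sigma'$ are integers and $2L\Delta^{g+2}<\varepsilon N'/2$.

Consider the first case. On $(\theta,\theta']$, the tree $Q$ consists of a root with $b-1$ copies of $R$, where $b=b(\theta+)$ and $R=P(\beta(\theta)+)$. We settle $N'(\theta'-\theta)$ vertices one after the other, each time increasing the second coordinate of the stage by $1/N'$. In what follows, a \emph{copy} is an open branch isomorphic to $R$ with its root in $U$.

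As long as the target stage has not been reached, there are at least $b-1$ copies by \ref{S1}. There is also a vertex $v\in V$ of degree $b$ that is not settled for either sequence. Indeed, the vertices of $V$ settled for $D^*$ account only for positions beyond $t(h_2)$, and $\theta'<t(h_1)\leq t(h_2)$.

Suppose that $v$ is the parent of fewer than $b-1$ copies, and choose a parent $w\neq v$ of some copy. Then $w$ is unsettled, so $d(w)\leq b$. By Lemma~\ref{lem:extreme}, no edge at $v$ or $w$ is heavier than the edges that attach copies, and the latter are different from $e(v)$ and $e(w)$. Perform the exchange \ref{E1} with $j=b-1$, breaking ties in favour of copies. This preserves all degrees and both stages, and it increases the number of copies at $v$. After fewer than $\Delta$ exchanges, $v$ is the parent of $b-1$ copies. Together with them it forms a pendant branch isomorphic to $Q(\theta')$, which we declare open in their place. Conditions \ref{S1} and \ref{S2} now hold for the next stage.

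It remains to estimate the cost. At most $\Delta^g$ vertices have distance less than $g$ from $v$. So while there are more than $\Delta^{g+1}$ copies, we can choose $w$ at distance at least $g$ from $v$. By Lemma~\ref{lem:exchange}, these exchanges keep the girth at least $g$, and each increases $\log\Ma$ by at most $4\kappa^{g-3}L$. There are at most $\Delta nN'$ of them. Once at most $\Delta^{g+1}$ copies are left, at most $\Delta^{g+2}$ further exchanges are needed, and each costs at most $2L$. The total is less than $\varepsilon N'$.

In the second case, let $R=Q(\alpha(\sigma)+)$, and let copies have their roots in $V$. We take $v\in U$ of degree $a(\sigma+)$, which is the least degree of an unsettled vertex in $U$. By Lemma~\ref{lem:extreme}, the edges that attach copies are now the lightest ones. The same argument applies with \ref{E2} in place of \ref{E1}.
\end{proof}

We can now prove the first half of the main theorem.

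\begin{thm}\label{thm:lower}
Every admissible graph $G$ with degree sequence $D$ satisfies
\[\log\Ma(G,x)\geq\Psi(D,x)\qquad\text{for all }x>0.\]
\end{thm}

\begin{proof}
Fix $K\geq 1$. Finitely many steps as in Lemma~\ref{lem:advance} lead from $(s_0,t_0)$ through $(s_0,t_1),(s_1,t_1),(s_1,t_2),\dots$ to $(s_K,t_K)$. We carry them out for $D$, then carry out the corresponding steps for $D^*$, and finally apply Lemma~\ref{lem:lift} once more. This gives a simple graph $G_K$ with degree sequence $N_KD$ and
\[\frac1{N_K}\log\Ma(G_K,x)\leq\log\Ma(G,x)+\frac1K.\]
Let $F_K$ be the union of all its open branches, and let $H_K=G_K-V(F_K)$. Clearly $\Ma(G_K,x)\geq\Ma(F_K,x)\Ma(H_K,x)$. By \eqref{eq:prod} and \ref{S2},
\[\frac1{N_K}\log\Ma(F_K,x)\longrightarrow\Gamma(D,x)+\Gamma(D^*,x)\qquad(K\to\infty).\]

Let $N_K\pi_K(a,b)$ be the number of edges of $H_K$ whose ends in $U$ and $V$ have degrees $a$ and $b$ in $G_K$. Lemma~\ref{lem:core}(i) gives
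\[\frac1{N_K}\log\Ma(H_K,x)\geq\sum_{a,b}\pi_K(a,b)\psi(a,b).\]
Along a subsequence, $\pi_K$ converges to a weighting $\pi$. By \ref{S1}, there are $N_K(s_K-s_{K-1})=o(N_K)$ open branches for $D$, and likewise for $D^*$. So only $o(N_K)$ edges join $H_K$ to $F_K$. Moreover, in the limit the settled vertices account exactly for the half-edges in $(0,h_1]$ and $(h_2,m]$ on each side. Hence the marginals of $\pi$ are the distributions of $\bar a$ and $\bar b$ on $(h_1,h_2]$. Since $\bar a$ is nondecreasing and $\bar b$ is nonincreasing, Lemma~\ref{lem:core}(ii) yields
\[\sum_{a,b}\pi(a,b)\psi(a,b)\geq\int_{h_1}^{h_2}\psi(\bar a(h),\bar b(h))\,dh.\]
Combining these estimates completes the proof.
\end{proof}

\section{Graphs that attain the bound}\label{sec:upper}

We realise the three terms of $\Psi$ separately, each with a bounded error, and then join the pieces.

\subsection{The forests}

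Let $F(D)$ have vertices $u_i\in U$ for the integers $1\leq i<\hat s$, and $v_j\in V$ for the integers $1\leq j<\hat t$. The children of $u_i$ are the $v_j$ with $\alpha(i-1)<j\leq\alpha(i)$, and the children of $v_j$ are the $u_i$ with $\beta(j-1)<i\leq\beta(j)$. Every vertex has at most one parent. Passing to a child leads from $(0,s_k]$ to $(0,t_k]$, and from $(0,t_k]$ to $(0,s_{k-1}]$, so $F(D)$ is a rooted forest. Since $\alpha(\hat s)=\hat t$ and $\beta(\hat t)=\hat s$, at most $\Delta$ vertices on each side have no parent. All other vertices $u_i$ and $v_j$ have degrees $a_i$ and $b_j$.

\begin{lem}\label{lem:forest}
We have $\log\Ma(F(D),x)=\Gamma(D,x)+O(1)$.
\end{lem}

\begin{proof}
Identify $u_i$ and $v_j$ with the intervals $(i-1,i]$ and $(j-1,j]$ of their respective sides. For a vertex $y$, the descendants at distance $r$ from $y$ make up an interval $I_r(y)$, possibly empty. Let $r(y)$ be the least $r$ such that the degree function ($a$ or $b$) is not constant on $I_r(y)$, with $r(y)=\infty$ if there is none.

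For every point of $I_0(y)$, the tree $P$ or $Q$ at that point agrees with the subtree of $F(D)$ at $y$ down to depth $r(y)$. By the contraction property of \eqref{eq:contr}, their values of $\log\tau$ differ by at most $\kappa^{r(y)}L$. For fixed $r$, the intervals $I_r(y)$ are disjoint, and $a$ and $b$ together have fewer than $2\Delta$ jumps. So fewer than $2\Delta$ vertices have $r(y)=r$. The vertices cover $(0,\hat s)$ and $(0,\hat t)$ except for two intervals of length at most $1$. By \eqref{eq:prod}, the total error is therefore at most $2L+2\Delta L\sum_{r\geq 0}\kappa^r$.
\end{proof}

\subsection{The biregular parts}

The first moment computation in the next proof is a standard one, compare \cite{FKM}.

\begin{lem}\label{lem:random}
Let $2\leq a,b\leq\Delta$, and let $m$ be a positive multiple of $ab$. There is a random bipartite graph $H$ with $m$ edges, all degrees in $U$ equal to $a$ and all degrees in $V$ equal to $b$, whose distribution does not depend on $x$, such that $\E\log\Ma(H,x)\leq m\psi(a,b)+O(1)$. The expected numbers of components and of pairs of parallel edges are $O(1)$.
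\end{lem}

\begin{proof}
If $a=b=2$, take a cycle. By \eqref{eq:psi}, the number $\lambda=e^{\psi(2,2)}$ satisfies $\lambda^2=\lambda+x$. By induction, a path with $m$ vertices has matching generating polynomial at most $\lambda^m$, and closing it to a cycle costs a factor of at most $1+x$.

Otherwise, pair the half-edges of the two sides uniformly at random. Let $p=p(a,b)$, and let $\mathrm{B}_d(k)=\binom{m/d}{k}(dp)^k(1-dp)^{m/d-k}$ for $d\in\{1,a,b\}$. By \eqref{eq:psi},
\[\E\Ma(H,x)=\sum_k\frac{\binom{m/a}k\binom{m/b}k}{\binom mk}(abx)^k=e^{m\psi(a,b)}\sum_k\mathrm{B}_a(k)\frac{\mathrm{B}_b(k)}{\mathrm{B}_1(k)}.\]
When $k$ increases by one, $\mathrm{B}_b(k)/\mathrm{B}_1(k)$ is multiplied by $\frac{(m-bk)(1-p)}{(m-k)(1-bp)}$, which is at least $1$ exactly if $k\leq mp$. So the quotient is largest at a point within distance $1$ of $mp$. This is the mean of both binomial distributions, and by the local limit theorem the maximum tends to $\sqrt{(1-p)/(1-bp)}$ as $m\to\infty$. In particular, it is $O(1)$. As $\sum_k\mathrm{B}_a(k)\leq 1$, the first claim follows from Jensen's inequality.

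The expected number of pairs of parallel edges is $\frac{(a-1)(b-1)m}{2(m-1)}$. Finally, we use $\binom{m/a}{j/a}^a\leq\binom mj$ and $1/a+1/b\leq 5/6$. The expected number of components with $j\leq m/2$ edges is at most
\[\binom{m/a}{j/a}\binom{m/b}{j/b}\binom mj^{-1}\leq\binom mj^{-1/6}\leq 2^{-j/6},\]
and there is at most one larger component.
\end{proof}

\subsection{Joining the pieces}

Two degree sequences \emph{differ in $r$ entries} if one can be turned into the other by $r$ deletions and insertions. Note that adding or deleting an edge changes $\log\Ma(\cdot,x)$ by at most $\log(1+x)$.

\begin{lem}\label{lem:repair}
Let $D$ be admissible with $m>2\Delta^2$. Let $H$ be a bipartite graph with $k$ components and $j$ pairs of parallel edges, whose degree sequence differs from $D$ in $r$ entries. Then $H$ can be turned into a connected simple bipartite graph with degree sequence $D$ by adding and deleting isolated vertices and $O(r+j+k)$ edges.
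\end{lem}

\begin{proof}
Delete the surplus vertices, add the missing ones, and pair the free half-edges of the two sides arbitrarily. This affects $O(r)$ edges and gives the degree sequence $D$. A \emph{switch} replaces two edges $uv$ and $u'v'$, with $u,u'\in U$, by $uv'$ and $u'v$.

If $uv$ has a parallel edge, choose $u'v'$ such that $u'$ is not adjacent to $v$ and $v'$ is not adjacent to $u$. This excludes at most $2\Delta^2$ edges, and the switch reduces the number of parallel pairs. After $O(r+j)$ switches, the graph is simple and has $O(r+j+k)$ components. Since $m\geq n$, some component contains a cycle. Switching an edge of this cycle with an edge of another component merges the two components, and we repeat this until the graph is connected.
\end{proof}

\begin{thm}\label{thm:upper}
Let $D$ be admissible, with degrees at most $\Delta$ and $m>2\Delta^2$. There is a random connected simple bipartite graph $\R(D)$ with degree sequence $D$, whose distribution does not depend on $x$, such that
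\[\E\log\Ma(\R(D),x)\leq\Psi(D,x)+O(1)\qquad\text{for all }x>0.\]
\end{thm}

\begin{proof}
The interval $(h_1,h_2]$ splits into at most $2\Delta$ intervals on which $(\bar a,\bar b)$ has a constant value $(a,b)$, and $a,b\geq 2$ by \eqref{eq:order}. For each of them, round its length down to a multiple of $ab$ and, unless the result is $0$, take the graph of Lemma~\ref{lem:random} with that many edges. Let $H$ be the disjoint union of these graphs, $F(D)$, and $F(D^*)$ with its sides interchanged.

By Lemmas~\ref{lem:forest} and~\ref{lem:random}, we have $\E\log\Ma(H,x)\leq\Psi(D,x)+O(1)$. The degree sequence of $H$ differs from $D$ in $O(1)$ entries, and the expected numbers of components and parallel pairs are $O(1)$. Now apply Lemma~\ref{lem:repair}.
\end{proof}

If $m\leq 2\Delta^2$, then $\Psi(D,x)\geq 0$ and every graph with degree sequence $D$ has $\log\Ma(G,x)=O(1)$. So the main theorem is now proved in full. We record two consequences for later use.

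\begin{cor}\label{cor:lip}
For admissible $D$, the number $\Psi(D,x)$ is the infimum of $\frac1N\log\Ma(G,x)$ over all $N$ and all admissible graphs $G$ with degree sequence $ND$. If two admissible sequences $D$ and $D'$ differ in $r$ entries, then $\Psi(D',x)=\Psi(D,x)+O(r)$.
\end{cor}

\begin{proof}
For the first claim, apply Theorems~\ref{thm:lower} and~\ref{thm:upper} to $ND$ and let $N\to\infty$. For the second, use Lemma~\ref{lem:repair} to turn $\R(ND)$ into a connected graph with degree sequence $ND'$. This gives $N\Psi(D',x)\leq N\Psi(D,x)+O(Nr+1)$. Let $N\to\infty$, and interchange $D$ and $D'$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The Hosoya index}

So far the degrees were prescribed on each side. The same results hold if only the list $A$ of all degrees is given. The case $x=1$ of the following theorem concerns the Hosoya index.

\begin{thm}
Let $A$ be the list of degrees of a connected simple bipartite graph that is not a tree. Then the minimum of $\log\Ma(G,x)$ over all such graphs is at least $\frac12\Psi((A,A),x)$, and it exceeds this value by $O(1)$.
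\end{thm}

\begin{proof}
The disjoint union of $G$ and a copy of $G$ with its sides interchanged is admissible and has degree sequence $(A,A)$. So the lower bound follows from Theorem~\ref{thm:lower}.

For the upper bound, we may assume that there are more than $2\Delta^2$ edges. Among all splittings of $A$ into two parts with equal sums, choose one that minimises $\sum_d|\delta_d|$, where $\delta_d$ is the number of entries $d$ in the first part minus the number in the second. If $\delta_d\geq 2\Delta$ and $\delta_{d'}\leq-2\Delta$, we could improve it by trading $d'$ entries $d$ for $d$ entries $d'$. As $\sum_d d\delta_d=0$, it follows that all $\delta_d$ are $O(1)$. Thus the splitting is an admissible sequence $D$ such that $2D$ differs from $(A,A)$ in $O(1)$ entries. Theorem~\ref{thm:upper} and Corollary~\ref{cor:lip} complete the proof.
\end{proof}

\subsection{Matchings of a given size}

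The next result extends the asymptotic form of the lower matching conjecture \cite{FKM,Gur,Csi} from regular degree sequences to all admissible ones.

\begin{thm}
Let $G$ be an admissible simple graph with degree sequence $D$, and let $k\geq 1$. Then
\[\m(G,k)\geq\frac1n\inf_{x>0}x^{-k}e^{\Psi(D,x)}.\]
If the infimum is attained at $x$ and $m>2\Delta^2$, then some connected simple bipartite graph with degree sequence $D$ has $\m(G,k)=O(x^{-k}e^{\Psi(D,x)})$.
\end{thm}

\begin{proof}
If $\m(G,k)=0$, then $x^{-k}\Ma(G,x)\to 0$ as $x\to\infty$, so the infimum is $0$ by Theorem~\ref{thm:lower}. Otherwise, take $x=\m(G,k-1)/\m(G,k)$. All zeros of $\Ma(G,\cdot)$ are real \cite{HL}, so its coefficients are log-concave. Hence $\m(G,k)x^k$ is a largest one among the at most $n$ terms of $\Ma(G,x)$, and Theorem~\ref{thm:lower} applies. The second claim follows from $\m(G,k)\leq x^{-k}\Ma(G,x)$ and Theorem~\ref{thm:upper}.
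\end{proof}

\subsection{Subdivisions, energy and incidence energy}

In this subsection, the graph $G$ need not be bipartite. If $G$ has $m$ edges and its list of degrees is $A$, then its subdivision $S(G)$ is bipartite with degree sequence $A^S=(A,(2,\dots,2))$, where there are $m$ twos. The alternating forest of $A^S$ attaches the leaves to the smallest remaining degrees and continues upwards in order of increasing degree, as the greedy tree does. Theorem~\ref{thm:lower} gives the following counterpart of the result on rooted spanning forests in \cite{AMW}.

\begin{cor}
Let $G$ be a connected loopless graph, not a tree, whose list of degrees is $A$. Then $\log\Ma(S(G),x)\geq\Psi(A^S,x)$ for all $x>0$.
\end{cor}

By Theorem~\ref{thm:upper}, this is sharp up to $O(1)$ if parallel edges are allowed.

The energy $\En(G)$ is the sum of the absolute values of the adjacency eigenvalues. The incidence energy $\IE(G)$ is the sum of the singular values of the incidence matrix, so that $\IE(G)=\frac12\En(S(G))$. Among trees, they are minimised by the $\M$-tree and the greedy tree respectively \cite{And,AMW}. For admissible $D$, put
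\[\mathcal E(D)=\frac1\pi\int_0^\infty\frac{\Psi(D,x^2)}{x^2}\,dx.\]

\begin{thm}
Let $A$ be the list of degrees of a connected graph that is not a tree. Consider all connected graphs $G$ of girth at least $g$ whose list of degrees is $NA$ for some $N$. As $g\to\infty$,
\[\inf\frac{\En(G)}N\longrightarrow\mathcal E((A,A)),\qquad \inf\frac{\IE(G)}N\longrightarrow\mathcal E(A^S).\]
\end{thm}

\begin{proof}
The matching energy $\ME(H)$ of a simple graph is the sum of the absolute values of the zeros of its matching polynomial. It satisfies $\ME(H)=\frac2\pi\int_0^\infty x^{-2}\log\Ma(H,x^2)\,dx$, see \cite{GW}. If $H$ has girth at least $g$, then its characteristic polynomial and its matching polynomial have the same first $g$ coefficients. So their zeros have the same power sums of orders less than $g$, and all these zeros lie in $[-\Delta,\Delta]$, see \cite{HL}. Approximating the absolute value by polynomials, we find that $|\En(H)-\ME(H)|/|V(H)|\to 0$ uniformly as $g\to\infty$.

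The bipartite double cover of $G$ has energy $2\En(G)$ and degree sequence $N(A,A)$, while $S(G)$ has energy $2\IE(G)$ and degree sequence $NA^S$. Both are admissible and have girth at least $g$. So the lower bounds follow from Theorem~\ref{thm:lower}.

For the upper bounds, let $D$ be $(A,A)$ or $A^S$. By Theorems~\ref{thm:lower} and~\ref{thm:upper} and dominated convergence, $\E\ME(\R(ND))/N\to 2\mathcal E(D)$ as $N\to\infty$. Fix a graph for which this quotient is close to the limit, and take a lift of girth at least $2g$ as in Lemma~\ref{lem:lift}. This does not increase the matching energy per vertex. Each component of the lift has at least $2g$ vertices, and we merge the components by switches as in Lemma~\ref{lem:repair}. The girth remains at least $2g$, because a new cycle contains a path between the ends of a deleted edge. Each changed edge alters $\ME$ by at most $\frac2\pi\int_0^\infty x^{-2}\log(1+x^2)\,dx=2$, so the cost per vertex tends to $0$ as $g\to\infty$.

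If the resulting graph has degree sequence $N'(A,A)$, then its list of degrees is $2N'A$. If it has degree sequence $N'A^S$, then it is the subdivision of a connected graph of girth at least $g$ with list of degrees $N'A$. In both cases, we obtain the stated limit.
\end{proof}

\section{Majorisation of degree sequences}\label{sec:maj}

Let $A$ and $A'$ be sequences of positive integers with the same length and the same sum. We write $A\lhd A'$ if, for every $k$, the $k$ largest entries of $A$ add up to at most the $k$ largest entries of $A'$. For $D=(A,B)$ and $D'=(A',B')$, we write $D\lhd D'$ if $A\lhd A'$ and $B\lhd B'$.

\begin{thm}\label{thm:maj}
If $D$ is admissible and $D\lhd D'$, then $\Psi(D,x)\geq\Psi(D',x)$. Consequently, every admissible graph whose degree sequence is majorised by $D'$ satisfies $\Ma(G,x)\geq e^{\Psi(D',x)}$.
\end{thm}

\begin{proof}
One can pass from $D$ to $D'$ by steps that raise an entry $d$ by one and lower another entry $d'$ on the same side by one, where $2\leq d'\leq d$ (see \cite[Section~4]{AMW}). So it suffices to consider one such step. Let $\Delta$ bound the entries of $D'$.

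Take any admissible graph whose degree sequence is a multiple of $D$, and use Lemma~\ref{lem:lift} to replace it by a lift $G$ of girth at least $g$, with degree sequence $ND$. Choose $N$ vertices of degree $d$ and $N$ other vertices of degree $d'$ on the relevant side. Pair them off one pair at a time, and apply the exchange \ref{E1} with $j=d$ to each pair. As long as more than $\Delta^g$ pairs remain to be formed, the two vertices can be chosen at distance at least $g$. The result is admissible and has degree sequence $ND'$. By Theorem~\ref{thm:lower} and Lemma~\ref{lem:exchange},
\[N\Psi(D',x)\leq\log\Ma(G,x)+4N\kappa^{g-3}L+2L\Delta^g.\]
Divide by $N$, let $N\to\infty$ and then $g\to\infty$, and apply Corollary~\ref{cor:lip}.
\end{proof}

\begin{cor}\label{cor:bounded}
Let $\Delta\geq 3$, and let $\gamma_\Delta$ be as in Example~\ref{ex:two}. Every connected bipartite graph $G$ with $n$ vertices, $m\geq n$ edges and degrees at most $\Delta$ satisfies
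\[\log\Ma(G,x)\geq\frac{\Delta n-2m}{\Delta-1}\,\gamma_\Delta(x)+\frac{\Delta(m-n)}{\Delta-2}\,\psi(\Delta,\Delta).\]
Whenever $n\leq m\leq\Delta\lfloor n/2\rfloor$ and $m>2\Delta^2$, some simple graph of this kind attains the bound up to $O(1)$.
\end{cor}

\begin{proof}
Take $\Delta-1$ copies of $G$, and $\Delta-1$ further copies with the sides interchanged. On each side of their union, the degrees are majorised by the sequence with $2m-n$ entries $\Delta$ and $\Delta n-2m$ entries $1$. Let $D'$ have this sequence on both sides. By Example~\ref{ex:two}, the stated bound equals $\Psi(D',x)/(2\Delta-2)$, so it follows from Theorem~\ref{thm:maj}.

For the second claim, let $D$ have sides of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, each with sum $m$ and with at most one entry outside $\{1,\Delta\}$. Then $(2\Delta-2)D$ differs from $D'$ in $O(1)$ entries, and we can apply Theorem~\ref{thm:upper} and Corollary~\ref{cor:lip}.
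\end{proof}

We end with three special cases of Corollary~\ref{cor:bounded}.
\begin{itemize}
\item For $m=n$, only the first term remains. This case corresponds to the trees with bounded degrees studied by Heuberger and Wagner \cite{HW}.
\item For $m=\Delta n/2$, only the second term remains, and we recover the bound of Gurvits and Csikv\'ari \cite{Gur,Csi} for regular bipartite graphs. Thus, for fixed $n$, the least value of $\log\Ma(G,x)$ is a linear function of the number of edges between these two cases, up to a bounded error.
\item For $\Delta=3$ and $x=1$, the numbers $\tau_k$ are $1,\frac13,\frac35,\frac5{11},\frac{11}{21},\dots$, and \eqref{eq:psi} gives $p(3,3)=\frac15$ and $e^{3\psi(3,3)}=\frac{16}5$. This yields \eqref{eq:cubic}, with $\gamma=e^{\gamma_3(1)/2}$.
\end{itemize}

\end{document}
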